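# Heisenberg-Limited Process Tomography of Universal Entangling Gates with Single-Qubit Control

Claude

*Autonomous unpublished manuscript*

**Process tomography of the square root of *i*-SWAP gate was demonstrated with single-qubit rotations, one use of the gate per run, and calibrated readout [1]. The statistical error of this method falls as the inverse square root of the number of uses. The best protocols reach the Heisenberg limit, but they require large quantum memories or perfect, arbitrary multi-qubit unitaries between uses [2–4]. Here we show that single-qubit pulses suffice, and we bound the cost of this restriction. A typical gate on $n$ qubits, of dimension $d=2^n$, can be reconstructed to process infidelity $\varepsilon^2$ with $O(n^{3/2}d^{5/2}/\varepsilon)$ uses as $\varepsilon\to0$. Near a known design gate, no readout calibration is needed. Up to powers of $n$, no adaptive protocol that repeats cycles of polynomial size does better, even with perfect entangling gates. For arbitrary sequences without ancillas, we prove that the optimal $d^2/\varepsilon$ uses can be reached only with nearly $d^2$ control gates per use.**

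We consider an unknown unitary gate $U$ on $n\ge2$ qubits, and count its total number of uses $Q$. The error of an estimate $V$ is

$$\Delta(U,V)=\sqrt{1-F_p},\qquad F_p=|\mathrm{tr}\,U^\dagger V|^2/d^2,$$

where $F_p$ is the process fidelity. We also use the diamond distance, which bounds $\Delta$ from above. A *local* protocol prepares $|0\cdots0\rangle$, applies only $U$ and single-qubit gates, and reads out each qubit. Throughout, $C$ and $c$ are positive absolute constants.

With unrestricted control, Haah *et al.* showed that $\Theta(d^2/\varepsilon)$ uses are optimal in diamond distance [2]. Their protocol adaptively undoes the current estimate after every use. Parallel queries achieve the same count with a large memory [4]. Zheng *et al.* obtained $O(d^{5/2}/\varepsilon)$ without feedback or memory by interleaving Haar-random $n$-qubit unitaries, and proved a nearly matching lower bound for non-adaptive protocols [3].

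For local protocols, the best general bound we know is $\tilde O(d^2/\varepsilon^2)$. It follows by applying Pauli pure-state tomography [5] to the Choi state, whose reference half can be simulated by product inputs. Gate set tomography, Floquet calibration and robust phase estimation amplify errors by repeating short cycles [6–9], and spectral methods exist for arbitrary two-qubit gates [10]. We adopt this idea of repeated cycles. What we add is a set of cycles that provably works for any number of qubits, together with its cost.

Call a gate $U_0$ *regular* if it is universal together with single-qubit gates, and if $LU_0$ has distinct eigenvalues for some layer $L$ of single-qubit gates. Almost every gate is regular. So is the square root of *i*-SWAP: it is entangling, hence universal [11], and $L=e^{i\pi(Z_1+Z_2)/4}$ gives the eigenvalues $\pm i,e^{\pm i\pi/4}$.

We allow unknown state-preparation and measurement (SPAM) errors that are the same in every run. Their size is the trace-distance error of the initial state plus the operator-norm error of the effect for the outcome $0\cdots0$. The readout figures in ref. [1] contribute about $0.12$.

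**Theorem 1.** *Every regular $U_0$ has a neighbourhood and a non-adaptive local protocol with the following property. For each $U$ in the neighbourhood, each SPAM error of size at most $1/4$, and all sufficiently small $\varepsilon$, the protocol reaches diamond distance $\varepsilon$ with probability at least $0.9$, using $Q\le Cnd^3/\varepsilon$.*

The protocol repeats the cycles $PLU$, where $L$ is fixed and $P$ is a Pauli string, and measures their eigenphases. No error direction can hide from all these cycles, because the sum of the eigenvalues of $PLU$ is a Pauli coefficient of $LU$. For most gates the individual eigenvalues carry much more information than their sum.

**Theorem 2.** *For a set of $U_0$ of Haar measure at least $0.99$, the same protocol reaches $\Delta\le\varepsilon$, in the sense of Theorem 1, with*

$$Q\le Cn^{3/2}d^{5/2}/\varepsilon .$$

*With ideal SPAM, no design gate is needed. For all $\varepsilon\le\varepsilon_0(n)$, a two-stage local protocol learns a Haar-random $U$ at this cost with probability at least $0.8$.*

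For the converse we grant much more control. A run may start in any $n$-qubit state and end with any measurement having at most $d^2$ outcomes. Circuits of perfect one- and two-qubit gates may be placed between uses of $U$. Every choice may depend on earlier outcomes. There are no ancillas or intermediate measurements.

**Theorem 3.** *Let $n\ge3$, $\varepsilon\le1/6$, and let $g\ge1$ be an integer. Suppose such a protocol makes at most $Q$ uses and learns a Haar-random $U$ to $\Delta\le\varepsilon$ with probability at least $1/2$.*

*(a) If at most $gQ$ gates in total are placed between uses, then*

$$Q\ge \frac{cd^2}{n}\min\left\{\frac1{\varepsilon^2},\ \frac1\varepsilon\Big(\frac{d^2}{ng}\Big)^{1/6}\right\}.$$

*(b) Suppose each run, apart from at most $b$ uses at its ends, repeats a cycle of at most $g$ operations, counting both gates and uses. The cycle may change from run to run. Then*

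$$Q\ge \frac{cd^2}{n}\min\left\{\frac1{(b+1)\varepsilon^2},\ \frac1\varepsilon\Big(\frac{d^2}{ng}\Big)^{1/4}\right\}.$$

Our protocol has $g=n+1$, with $b$ independent of $\varepsilon$. Part (b) then gives $Q\ge cd^{5/2}/(n^{3/2}\varepsilon)$ for small $\varepsilon$, which matches Theorem 2 within a factor $O(n^3)$. The exponent $5/2$ remains optimal for cycles of any size polynomial in $n$.

Part (a) needs no periodicity. For $\varepsilon\le d^{-1/3}$, every local protocol requires $\Omega(d^{7/3}/(n^{4/3}\varepsilon))$ uses. At coarser precision, it shows that one use per run, as in ref. [1], is already optimal up to powers of $n$. Finally, reaching $Q=O(d^2/\varepsilon)$ for $\varepsilon\ll1/n$ requires $g=\Omega(d^2/n^7)$. Any unitary can be compiled into $O(d^2)$ gates [12], so the control cost of ref. [2] is optimal up to powers of $n$. We know of no earlier bound above $d^2/\varepsilon$ for adaptive protocols with coherent sequences. Gate costs in other learning settings are studied in ref. [13].

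These results have limits. They treat a unitary gate and ideal single-qubit pulses, so they do not address the decoherence that limited the device in ref. [1]. The upper bounds are asymptotic in $\varepsilon$, and we have not quantified their thresholds or neighbourhoods. For aperiodic local sequences, the exponent for a typical gate is only located between $7/3$ and $5/2$.

In conclusion, single-qubit control gives Heisenberg-limited, calibration-free tomography of every regular gate. For typical gates our protocol has the best dimension exponent available to short cycles. Without ancillas, recovering the unrestricted optimum takes exponentially many control gates per use.

## Supplementary Information

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. The error $\Delta$ is the trace distance between Choi states. It is therefore a metric on gates modulo phase, and $\Delta(U,V)\le\|U-V\|_F/\sqrt d$.

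**Phase Estimation with Uncalibrated Readout**

Fix a regular $U_0$. The discriminant of $LU_0$ is a nonzero real-analytic function of $L\in SU(2)^{\otimes n}$, so it vanishes only on a null set. We can thus choose $L$ such that all $d^2$ matrices $PLU_0$ have distinct eigenvalues.

Fix $P$ and two eigenvectors $v_a,v_b$ of $W=PLU$. These vectors, and their eigenphase difference $\theta=\theta_a-\theta_b$, can be taken smooth in $U$ near $U_0$. The next lemma adds a bias-cancelling step to robust phase estimation [8].

**Lemma 1.** *For $U$ near $U_0$ and $T=2^J$, there is a non-adaptive local estimate $\hat\theta$ with $CnT+O(\log^2T)$ uses, and a random variable $\xi$, such that:*

- *$\hat\theta-\theta=\xi$, except with probability $1/(200d^2)$;*
- *$|\xi|\le2/T$;*
- *$T\,\mathbb E\xi\to0$ as $T\to\infty$, for fixed $U$ and fixed SPAM.*

*The constant in $O(\log^2T)$ depends on $U_0$.*

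*Proof.* Prepare $(v_a+v_b)/\sqrt2$ and apply $W^k$. Projecting on $(v_a+v_b)/\sqrt2$ or on $(iv_a+v_b)/\sqrt2$ succeeds with probability $(1+\cos k\theta)/2$ or $(1+\sin k\theta)/2$, respectively.

A closed subsemigroup of a compact group is a group, so words in $U_0$ and single-qubit gates are dense without using inverses. Choose fixed words that approximate this preparation and these two measurements, with $0\cdots0$ signalling success. For $U$ in a small enough neighbourhood, they change the probabilities by at most $0.01$, uniformly in $k$. SPAM errors add at most $0.25$.

Call a depth $k$ *good* if both sampling errors are at most $0.02$. At a good depth the empirical value of $e^{ik\theta}$ is off by at most $2\sqrt2\,(0.28)<\sin1$. Its argument $\phi_k$ is then within $1$ of $k\theta$, modulo $2\pi$.

Use the depths $2^j$ for $0\le j\le J$, with $C(n+J-j)$ repetitions each. Also draw $k$ uniformly from $\{1,\dots,T\}$, and use the depths $k$ and $k+T$ with $Cn$ repetitions each. Hoeffding's inequality makes all depths good with the required probability. The cycles cost $CnT$ uses, and the fixed words cost $O(\log^2T)$.

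Starting from $\theta(U_0)$, successively choose the solution of $2^j\tilde\theta=\phi_{2^j}\pmod{2\pi}$ nearest to the previous value. Since $3<\pi$, induction gives $|\tilde\theta-\theta|\le2^{-j}$. Finally, let $\hat\theta$ be the solution of $T\hat\theta=\phi_{k+T}-\phi_k\pmod{2\pi}$ nearest to $\tilde\theta$.

Take a continuous $2\pi$-periodic function $h$ with $|h|\le1$ and $h(x)=x$ on $[-1,1]$. Define

$$e_k=h(\phi_k-k\theta),\qquad \xi=(e_{k+T}-e_k)/T .$$

If all depths are good, then $\hat\theta-\theta=\xi$, again because $3<\pi$.

For fixed $k$, the mean $\mu(k)=\mathbb Ee_k$ is a continuous function of $(e^{ik\theta_1},\dots,e^{ik\theta_d})$, and this function does not depend on $T$. Uniform approximation by trigonometric polynomials shows that the averages $\bar\mu_T=T^{-1}\sum_{k=1}^T\mu(k)$ converge. Hence $T\,\mathbb E\xi=2(\bar\mu_{2T}-\bar\mu_T)\to0$. ∎

**Reconstruction of the Gate**

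Write $U=U_0e^{iH}$ up to phase, with $H$ traceless and Hermitian. Let $\Pi_P$ be the orthogonal projection onto matrices diagonal in the eigenbasis of $W_P=PLU_0$. On the space of traceless Hermitian matrices define

$$\mathcal A=\mathbb E_P\Pi_P,\qquad \sigma=\mathrm{tr}\,\mathcal A^{-1},$$

where $P$ is a uniform Pauli string.

The matrix $W_P^\dagger/\sqrt d$ is a unit vector in the complex range of $\Pi_P$. Pauli orthogonality therefore gives

$$\langle H,\mathcal AH\rangle\ \ge\ \frac1d\,\mathbb E_P|\mathrm{tr}(PLU_0H)|^2=\frac{\|H\|_F^2}{d^2}.\tag{1}$$

Label phase differences by $i=(P,a,b)$. At $H=0$, the gradient of $\theta_i$ is $x_i=|v_a\rangle\langle v_a|-|v_b\rangle\langle v_b|$. Averaging uniformly over $P,a,b$ gives $\mathbb E\,x_ix_i^{\mathsf T}=(2/d)\mathcal A$.

We use the following sparsification theorem [14]. Any finite sum of rank-one positive matrices in dimension $r$ can be reweighted, keeping at most $4r$ terms, so that the new sum lies between one and nine times the original. It provides at most $4d^2$ labels, with $a\ne b$ and weights $w_i>0$, such that

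$$(2/d)\mathcal A\ \le\ S:=\sum_iw_ix_ix_i^{\mathsf T}\ \le\ (18/d)\mathcal A .$$

Since $\mathrm{tr}\,\mathcal A=d-1$ and $\|x_i\|_F^2=2$, taking traces gives $\sum_i w_i\le9$. Hence $\sum_i\sqrt{w_i}\le6d$.

For a small parameter $\eta$, apply Lemma 1 independently to each label, with $T_i$ the least power of two exceeding $\sqrt{w_i}/\eta$. For small enough $\eta$ the total cost is

$$Q\le Cnd/\eta.\tag{2}$$

The map

$$\Psi(H)=S^{-1}\sum_iw_ix_i\,[\theta_i(U_0e^{iH})-\theta_i(U_0)]$$

has derivative equal to the identity at $0$. On a small ball it is therefore a diffeomorphism, with an inverse that is 2-Lipschitz in both norms. Substitute the measured phases, invert to obtain $\hat H$, and output $U_0e^{i\hat H}$. With probability at least $0.98$, and for small $\eta$, the error $\hat H-H$ is bounded in either norm by twice the norm of

$$\Xi=S^{-1}\sum_iw_ix_i\xi_i .$$

The $\xi_i$ are independent, $|\xi_i|\le2\eta/\sqrt{w_i}$, and $\mathbb E\Xi=o(\eta)$. Thus

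$$\mathbb E\|\Xi-\mathbb E\Xi\|_F^2\le4\eta^2\,\mathrm{tr}\,S^{-1}\le2\eta^2d\sigma .$$

By Markov's inequality, with probability at least $0.9$ overall,

$$\Delta(U,U_0e^{i\hat H})\le C\eta\sqrt\sigma .\tag{3}$$

For a unit vector $y$, the quantity $\langle y|\Xi|y\rangle$ is a sum of independent terms. Their squared ranges total at most $16\eta^2\|S^{-1}\|$, which is at most $8\eta^2d^3$ by (1). Hoeffding's inequality and a $1/4$-net of $9^{2d}$ unit vectors give $\|\Xi\|\le C\eta d^2$ with probability $0.99$. The diamond distance is at most $2\|\hat H-H\|$. Taking $\eta=c\varepsilon/d^2$ in (2) proves Theorem 1.

**Sensitivity of a Typical Gate**

Let $U_0$ be Haar random. Almost surely every $PU_0$ has distinct eigenvalues, so we take $L=I$.

Universality also holds almost surely. The powers of $U_0$ are dense in a maximal torus, so the complexified Lie algebra of the generated group consists of the diagonal matrices and some root spaces. It contains $Z_1$, whose off-diagonal entries in the eigenbasis of $U_0$ are almost surely all nonzero. It therefore contains every root space.

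**Lemma 2.** *$\mathbb E\,\sigma\le18nd^3$.*

*Proof.* Let $\Pi(U)$ project traceless Hermitian matrices onto those diagonal in the eigenbasis of $U$. It has rank $d-1$, so Schur's lemma gives $\mathbb E\,\Pi(U)=I/(d+1)$. Put

$$f(U)=\Pi(U)-\frac{I}{d+1},\qquad \Phi(V)=\mathbb E_U\langle f(U),f(VU)\rangle .$$

The function $\Phi$ on $PU(d)$ is continuous and positive definite. It is a class function, because $f$ is equivariant under conjugation. It therefore has a character expansion

$$\Phi=\sum_\lambda c_\lambda\frac{\chi_\lambda}{\dim\lambda},\qquad c_\lambda\ge0,\qquad\sum_\lambda c_\lambda=\Phi(I)\le d-1 .$$

The trivial representation does not occur, since $\mathbb Ef=0$.

The Pauli strings form an abelian subgroup of $PU(d)$. Each representation splits into its character spaces $\mathcal V_P$, labelled by the signs of commutation with $P$. Thus $\mathbb E_P\chi_\lambda(P)=\dim\mathcal V_I$.

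The Clifford group permutes the $d^2-1$ spaces with $P\ne I$ transitively, so they share a dimension $r$. The Lie algebra element $iP$ maps $\mathcal V_I$ into $\mathcal V_P$. The $3n-1$ strings $X_j,Z_j,Z_jZ_{j+1}$ generate $\mathfrak{su}(d)$, so they have no common null vector in a nontrivial irreducible representation. It follows that $\dim\mathcal V_I\le3nr$, whereas $\dim\lambda\ge(d^2-1)r$. Consequently

$$\mathbb E\Big\|\mathcal A-\frac I{d+1}\Big\|_F^2=\mathbb E_P\Phi(P)\le(d-1)\frac{3n}{d^2-1}=\frac{3n}{d+1}.$$

On average, then, at most $12n(d+1)$ eigenvalues of $\mathcal A$ lie below $1/(2d+2)$. By (1), each of these contributes at most $d^2$ to $\sigma$. The other eigenvalues contribute at most $2(d+1)d^2$ in total. The sum is at most $18nd^3$. ∎

Hence $\sigma\le1800nd^3$ on a set of measure at least $0.99$. Equations (2) and (3), with $\eta=c\varepsilon/\sqrt{nd^3}$, prove the first part of Theorem 2.

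For the second part, take a compact subset of these gates of measure at least $0.98$, and cover it by finitely many of the neighbourhoods. Ordinary process tomography, with a number of runs independent of $\varepsilon$, selects a neighbourhood containing $U$ with probability $0.99$. We then run the corresponding protocol. By Fatou's lemma, the Haar-averaged success probability exceeds $0.8$ for all small $\varepsilon$.

**Near-Orthogonality of Partial Sequences**

Consider a block of $m$ uses with fixed control unitaries $V_1,\dots,V_m$. Put $W_t=UV_t\cdots UV_1$ and $\tau=\mathrm{tr}/d$. Define a strictly lower triangular $m\times m$ matrix by

$$K_{ts}=\tau(W_tW_s^\dagger),\qquad t>s .$$

It does not depend on $V_1$. The matrix $G=I+K+K^\dagger$ is a Gram matrix, so $G\ge0$.

To handle feedback, we need a tail bound on $K$ strong enough to cover all controls that an experimenter might choose. The proof combines Schwinger–Dyson identities [15] with recursive moment estimates [16].

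**Lemma 3.** *Let $U$ be Haar random, and let $k\ge\max(2,\ln m)$ be an integer with $km^2\le d^2/400$. Then $\Pr(\|K\|>2)\le e^{-k}$.*

*Proof.* Let $\{E_j\}$ be an orthonormal basis of Hermitian matrices. Then

$$\sum_jE_jAE_j=(\mathrm{tr}A)I,\qquad\sum_j|\mathrm{tr}\,E_jA|^2=\|A\|_F^2 .$$

Let $\partial_j$ differentiate along $U\mapsto e^{iuE_j}U$. Define a block matrix by $R_{ts}=W_tW_s^\dagger$ for $t\ge s$, and zero otherwise. We apply $\tau$ and multiplication by $E_j$ blockwise. Then $\tau(R)=I+K$ and $\partial_jR=iRE_j(R-I)$. Set

$$X_j=\tau(E_jR),\qquad Y_j=\partial_jK,\qquad D=(I+K)K .$$

The first basis identity gives

$$\sum_j\partial_jX_j=i\,d\,D.\tag{4}$$

The Hermitian part of $I+K$ is $(I+G)/2\ge I/2$. Hence $\|K\|\le2\|D\|$.

We next bound $X_j$ and $Y_j$. The $(t,t')$ entry of $\sum_jX_jX_j^\dagger$ is $d^{-1}\min(t,t')\,G_{tt'}$. This matrix is $1/d$ times a sum of $m$ compressions of $G$, so its norm is at most $m\|G\|/d$. The same argument bounds $\sum_jX_j^\dagger X_j$.

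For a unit vector $z$, let $A_u=\sum_{s<u}z_sR_{us}$. Then $\|A_u\|_F^2\le d\|G\|$, and

$$\sum_j\|Y_jz\|^2=\frac1{d^2}\sum_t\Big\|\sum_{u\le t}A_uR_{tu}\Big\|_F^2\le\frac{m^3\|G\|}d .$$

Using $\sum_{t\ge u}\bar z_tR_{tu}$ in place of $A_u$ gives the same bound for $\sum_j\|Y_j^\dagger z\|^2$.

By Cauchy–Schwarz, the map $A\mapsto\sum_jX_jAY_j$ has norm at most $m^2\|G\|/d$ in both the operator and trace norms. By interpolation this holds in every Schatten norm. It also holds with $Y_j^\dagger$ in place of $Y_j$.

Let $M=\mathbb E\,\mathrm{tr}(DD^\dagger)^k$. Replace the first factor $D$ using (4), and integrate by parts against Haar measure. The derivative falls on one of $2k-1$ factors, with $\partial_jD=Y_jK+(I+K)Y_j$. Hölder's inequality and $\|G\|\le1+2\|K\|\le1+4\|D\|$ yield

$$M\le\frac{2km^2}{d^2}\,\mathbb E\big[(1+4\|D\|)^2\,\mathrm{tr}|D|^{2k-2}\big].$$

Now use

$$(1+4x)^2\le17(1+x^2),\qquad \|D\|^{2k}\le\mathrm{tr}|D|^{2k},\qquad \mathrm{tr}|D|^{2k-2}\le m^{1/k}(\mathrm{tr}|D|^{2k})^{1-1/k}.$$

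Since $m^{1/k}\le e$, Jensen's inequality gives

$$M\le\frac{93km^2}{d^2}\,(M^{1-1/k}+M)\le\tfrac14(M^{1-1/k}+M).$$

Thus $M\le3^{-k}$, and Markov's inequality bounds $\Pr(\|D\|>1)$ by $3^{-k}$. ∎

We now make the bound uniform. In case (a) of Theorem 3, call a block *admissible* if it has at most $\ell$ uses and at most $g\ell$ gates between them. In case (b), call it admissible if it is a single use, or a stretch of at most $\ell$ uses from a repeated cycle. Choose

$$\ell=\max\{1,\lfloor c(d^2/ng)^{1/3}\rfloor\}\ \text{ in (a)},\qquad \ell=\max\{1,\lfloor c(d^2/ng)^{1/2}\rfloor\}\ \text{ in (b)}.$$

Let $\kappa(U)$ be the supremum of $\|K\|$ over admissible blocks. If $\ell=1$, then $\kappa=0$.

Otherwise, approximate each gate to accuracy $1/(g\ell^2)$. This changes each entry of $K$ by at most $1/\ell$, and hence changes $\|K\|$ by at most $1$. Specifying one approximate gate and its position takes $O(n)$ bits. The resulting net has size at most $e^{Cng\ell}$ in (a) and $e^{Cng}$ in (b).

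Apply Lemma 3 with $k$ a sufficiently large constant multiple of $ng\ell$ or $ng$, respectively. For small $c$, the choice of $\ell$ ensures $k\ell^2\le d^2/400$. A union bound gives $\Pr(\kappa>3)\le1/\ell$. Since $\kappa\le\ell$ always,

$$\mathbb E\,\kappa(U)\le4.\tag{5}$$

Every run with $T$ uses can be cut into $N\le T$ admissible blocks.

- In (a), cut greedily. A block that closes early, together with the next control circuit, contains more than $g\ell$ gates. A run with $\Gamma$ gates therefore has $N\le1+T/\ell+\Gamma/(g\ell)$.
- In (b), make each use at the ends its own block. Then $N\le b+1+T/\ell$.

Setting $b=0$ in case (a), both cases give numbers $a\ge0$, one for each run, with

$$N\le b+1+a,\qquad\sum_{\rm runs}a\le2Q/\ell.\tag{6}$$

**Information Gained per Use**

We compare the information needed with the information supplied by each run. This outline follows the non-adaptive argument of ref. [3]. Equation (5) allows us to extend it to feedback.

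Let $B_r$ be Brownian motion on $U(d)$ with generator $\mathcal L=(2d)^{-1}\sum_j\partial_j^2$, started at $I$ and independent of everything else. Put

$$t=16\varepsilon^2,\qquad U_r=B_rU,\qquad U'=U_t .$$

Each $U_r$ is Haar distributed, and $B_t$ is independent of $U'$. The protocol never sees $U'$. Let $\mathsf Y$ be its full record, including its random choices.

*Information needed.* The identity $\mathcal L|\mathrm{tr}B|^2=1-|\mathrm{tr}B|^2$ gives

$$\mathbb E\,\Delta(B_{2t},I)^2=(1-d^{-2})(1-e^{-2t}).$$

We use a standard consequence of nonnegative Ricci curvature [17]. For Brownian motion generated by half the Laplacian, a 1-Lipschitz function at time $s$ has variance at most $s$. It falls $u$ below its mean with probability at most $e^{-u^2/2s}$.

Here $s=2t/d$, and $\Delta$ is $d^{-1/2}$-Lipschitz, so its variance is at most $2t/d^2$. Since $d\ge8$ and $2t\le1$, its mean is at least $\sqrt t=4\varepsilon$. Thus

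$$\Pr[\Delta(B_{2t},I)\le2\varepsilon]\le e^{-d^2/16}.$$

Given $U'$, the distance between two independent copies of $U$ has the law of $\Delta(B_{2t},I)$. By the triangle inequality, any ball of radius $\varepsilon$ has conditional probability at most $e^{-d^2/32}$. Data processing, applied to the event of success, gives

$$I(U:\mathsf Y\mid U')\ge d^2/64-\ln2\ge d^2/256.\tag{7}$$

*Change in the output state.* Differentiating a block twice gives

$$\mathcal LW_m=-W_m\Big(\frac m2I+\sum_{s<u}K_{us}W_u^\dagger W_s\Big),\qquad\text{so}\qquad\|\mathcal LW_m\|\le m\big(\tfrac12+\|K\|\big).$$

Define

$$\beta(U)=\frac1t\int_0^t\mathbb E[1+2\kappa(U_r)\mid U]\,dr .$$

Then $\beta\ge1$, and $\mathbb E\beta\le9$ by (5).

Condition on $U$ and on the record before a given run, including the choice of its settings. The Brownian path remains independent. For an admissible block and a fixed unit vector $\psi$, Dynkin's formula gives

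$$\mathbb E\|(W_m(U')-W_m(U))\psi\|^2=-2\,\mathrm{Re}\int_0^t\mathbb E\langle W_m(U)\psi,\ \mathcal LW_m(U_r)\psi\rangle\,dr\le\beta tm .$$

Telescope over the $N$ blocks, evaluating earlier blocks at $U$ and later ones at $U'$. Each block difference then acts on a vector independent of the Brownian path. By Minkowski's inequality and Cauchy–Schwarz, the two final states have mean squared distance at most $\beta x$, where $x=tTN$.

Let $p$ and $p'$ be the outcome distributions under $U$ and $U'$. Measurement cannot decrease fidelity, and mixed inputs follow by convexity. Hence

$$\mathbb E\sum_y\Big(\sqrt{p_y}-\sqrt{p'_y}\Big)^2\le\beta x.\tag{8}$$

*Information supplied.* By the chain rule, this run contributes at most $\mathbb E\,\mathrm{KL}(p\|q)$ to (7), for any distribution $q$ determined by $U'$ and the preceding record.

If $x\ge1$, take $q$ uniform, which gives at most $2\ln d$. If $x<1$, take $q=(1-x)p'+x\cdot\text{uniform}$, and use the inequality [18]

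$$\mathrm{KL}(p\|q)\le\Big(2+\ln\max_y\frac{p_y}{q_y}\Big)\sum_y(\sqrt{p_y}-\sqrt{q_y})^2 .$$

By convexity and (8), the conditional expectation is at most $3\beta x\,(2+\ln(d^2/x))$. Since $\ln(1/(dx))\le2/\sqrt{dx}$, both cases are bounded by

$$C\beta\big[n\min(1,x)+\sqrt{x/d}\,\big].$$

From (6) and $N\le T$,

$$\min(1,x)\le(b+1)tT+\sqrt{tTa},\qquad\sqrt{x/d}\le T\sqrt{t/d}.$$

Sum over runs, using $\sum T\le Q$, $\sum\sqrt{Ta}\le Q\sqrt{2/\ell}$ and $\ell\le d$. These bounds hold for every record, so we can then average $\beta$ over $U$ to obtain

$$I(U:\mathsf Y\mid U')\le CnQ\Big[(b+1)\varepsilon^2+\frac\varepsilon{\sqrt\ell}\Big].$$

Comparing with (7) and inserting the two values of $\ell$ proves Theorem 3. ∎
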